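# Generic extensions are weakly but not strongly mixing: a proof without Rokhlin's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnurr proved that, among the automorphisms of the unit square that extend an automorphism of the first coordinate, the weakly mixing extensions form a dense $G_\delta$ and the strongly mixing extensions form a meagre set. We give a short, self-contained proof of both statements. One explicit formula approximates any extension by strongly mixing extensions, and also by periodic ones.

## 1. The theorem

Let $X=Y=[0,1]$ with Lebesgue measure, let $Z=X\times Y$, and let $\pi(x,y)=x$. Isomorphisms are invertible and measure preserving, and null sets are ignored.

The group $\operatorname{Aut}(Z)$ is a Polish group in the weak topology [Ha56, Ke]. In this topology, $T_k\to T$ means that $f\circ T_k\to f\circ T$ in $L^2$ for every $f\in L^2(Z)$. Since the composition operators are unitary, it is equivalent to require $\langle f\circ T_k,g\rangle\to\langle f\circ T,g\rangle$ for all continuous $f,g$.

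An *extension* is a $T\in\operatorname{Aut}(Z)$ such that $\pi T=T'\pi$ for some $T'\in\operatorname{Aut}(X)$, called its *base*. The extensions form a subgroup $\mathcal G$, which carries the subspace topology. Put

$$
Ef(x)=\int_Y f(x,y)\,dy,\qquad \|f\|_*=\big\|E|f|^2\big\|_\infty^{1/2},\qquad H=\{f\in L^2(Z):\|f\|_*<\infty\}.
$$

The space $H$ is denoted $L^2(Z|X)$ in [S1]. For $T\in\mathcal G$ and $f,g\in H$, let

$$
c_n(T;f,g)=\big\|E\big((f\circ T^n)\,\bar g\big)-\big((Ef)\circ (T')^n\big)\,E\bar g\big\|_{L^2(X)}.
$$

The extension $T$ is *weakly mixing* if $\frac1N\sum_{n=0}^{N-1}c_n(T;f,g)\to0$ for all $f,g\in H$. It is *strongly mixing* if $c_n(T;f,g)\to0$ for all $f,g\in H$. Denote these classes by $\mathcal W$ and $\mathcal S$, so that $\mathcal S\subset\mathcal W$. The base is not required to be ergodic.

**Theorem** (Schnurr [S1, §§7 and 9]).

**(a)** *$\mathcal W$ is a dense $G_\delta$ subset of $\mathcal G$.*

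**(b)** *$\mathcal S$ is meagre in $\mathcal G$.*

Since all non-atomic standard probability spaces are isomorphic, this covers any product of two such spaces.

### Previous proofs

The theorem is the relative form of the category theorems of Halmos [Ha44] and Rokhlin [Ro].

Schnurr's proof first approximates extensions by column-preserving dyadic permutations. It then establishes relative versions of Halmos's weak approximation theorem, uniform approximation theorem and conjugacy lemma. The $G_\delta$ statement uses the characterization of relative weak mixing by generalized eigenfunctions.

The simplest earlier proof that I know of the genericity in (a) is due to Glasner and Weiss [GW]. They represent extensions as skew products and approximate the cocycles by piecewise constant ones. A refined Rokhlin tower then gives a conjugacy lemma over any fixed aperiodic base. They define relative weak mixing as ergodicity of the relative square, which is equivalent to the definition above when the base is ergodic, and show that it is generic over a fixed base. Residuality of $\mathcal W$ in $\mathcal G$ follows from the genericity of ergodicity and the Kuratowski–Ulam theorem.

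Their paper does not treat (b). Schnurr [S2] later used their methods to prove the analogue of (b) over a fixed base that is periodic, or aperiodic and rigid.

### What is new

The contribution is the proof, and in particular the lemma of §3. The earlier proofs find a tower inside a given system. We instead adjoin an exact tower, a cycle of length $q$, and store the position in the cycle as one extra digit of $x$. This gives a closed formula for approximants to every $T\in\mathcal G$, and the same formula proves the density statements needed for both (a) and (b).

The proof uses no Rokhlin lemma, approximation by permutations, cocycle representation, conjugacy lemma, Kuratowski–Ulam theorem or earlier genericity theorem. It works directly with the definition of $\mathcal W$, so it also needs no structure theory or ergodic theorem. Its only dynamical input is that the Bernoulli shift is mixing. The complete proof is in §§2–4. Section 5 records by-products, including a fixed-base theorem with no aperiodicity assumption.

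Several ingredients are familiar.

- The expression $T^jV^{-j}$ is the usual way to conjugate along a tower [Ha56, S1, GW].
- The principle that a system is a limit of copies of any system having it as a factor is standard in the theory of weak containment [Ke, BK].
- The $G_\delta$ argument is a variant of the one in [GW] and uses Furstenberg's relative square [Fu].
- The passage from periodic approximants to (b) is Rokhlin's argument, as in [S1].

## 2. Elementary remarks

The group $\mathcal G$ is closed in $\operatorname{Aut}(Z)$, hence Polish. Indeed, $T\in\mathcal G$ exactly when the functions $\pi\circ T$ and $\pi\circ T^{-1}$ lie in the closed subspace $L^2(X)$ of $L^2(Z)$. In that case they define mutually inverse measure-preserving maps of $X$.

Replacing $f$ by $f-Ef$ does not change $c_n$. From now on we therefore take $f$ in $H_0=\{f\in H:Ef=0\}$, so that

$$
c_n(T;f,g)=\big\|E\big((f\circ T^n)\,\bar g\big)\big\|_2 .
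$$

The definitions, and the following three remarks, apply with any standard probability space in place of $X$.

**(A) Invariance.** Call an isomorphism $\Phi:X_1\times Y\to X\times Y$ *fibred* if $\pi\Phi=\Phi'\pi$ for some isomorphism $\Phi':X_1\to X$. For such $\Phi$ and integrable $h$,

$$
E(h\circ\Phi)=(Eh)\circ\Phi', \tag{1}
$$

because both sides have the same integral against $u\circ\Phi'$ for every $u\in L^\infty(X)$. Hence composition with $\Phi$ preserves $\|\cdot\|_*$ and the condition $Ef=0$. For an extension $U$ on $X_1\times Y$, (1) also gives

$$
c_n(\Phi U\Phi^{-1};f,g)=c_n(U;f\circ\Phi,g\circ\Phi).
$$

So conjugation by a fibred isomorphism preserves both mixing properties.

**(B) Continuity.** The Cauchy–Schwarz inequality in $y$ gives $\|E(f\bar g)\|_2\le\|f\|_2\|g\|_*$. Thus

$$
|c_n(S;f,g)-c_n(T;f,g)|\le\|f\circ S^n-f\circ T^n\|_2\,\|g\|_*,
$$

so $c_n$ is continuous in $T$. Also, $c_n$ is a seminorm in each of $f$ and $g$, and

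$$
c_n(T;f,g)\le\min\big(\|f\|_2\|g\|_*,\ \|f\|_*\|g\|_2\big)
$$

for all $n$. It therefore suffices to check either mixing property for $f$ and $g$ in subsets of $H_0$ and $H$ with $L^2$-dense linear span. One extends first in $g$ and then in $f$.

**(C) Products.** If $C\in\operatorname{Aut}(Y)$ is strongly (respectively weakly) mixing, then $R\times C$ is a strongly (respectively weakly) mixing extension, for any base $R$. By (B), it is enough to consider $f=u(x)v(y)$ and $g=u_1(x)v_1(y)$, with bounded factors and $\int v=0$. For these,

$$
c_n(R\times C;f,g)\le\|u\|_\infty\|u_1\|_\infty\,|\langle v\circ C^n,v_1\rangle|.
$$

Fix a strongly mixing $B\in\operatorname{Aut}(Y)$. For example, index the binary digits of $y$ by $\mathbb Z$ and shift them. This is mixing because functions of disjoint sets of digits are independent.

## 3. The approximation

Give $\mathbb Z_q=\{0,\dots,q-1\}$ the uniform measure, and let $\rho_q(j)=j+1 \bmod q$. We regard $\mathbb Z_q\times Z$ as $(\mathbb Z_q\times X)\times Y$, so that the cycle is part of the base.

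**Lemma.** *For any $T,V\in\mathcal G$ there are fibred isomorphisms $\Phi_q:\mathbb Z_q\times Z\to Z$, $q\ge2$, such that*

$$
S_q:=\Phi_q\,(\rho_q\times V)\,\Phi_q^{-1}\longrightarrow T\qquad(q\to\infty).
$$

*Proof.* Write numbers in base $q$, and insert $j$ as the second digit:

$$
\theta(j,\ 0.x_1x_2x_3\ldots)=0.x_1\,j\,x_2x_3\ldots
$$

The digits are independent and uniform, so $\theta:\mathbb Z_q\times X\to X$ is an isomorphism. For $z=(x,y)$ put $z^{[j]}=(\theta(j,x),y)$. Then $(j,z)\mapsto z^{[j]}$ is a fibred isomorphism, and $|z^{[j]}-z|\le1/q$. Define

$$
\Phi_q(j,z)=(T^jV^{-j}z)^{[j]},\qquad 0\le j<q .
$$

This is a fibred isomorphism because each $T^jV^{-j}$ lies in $\mathcal G$. For $j\le q-2$,

$$
z^{[j]}\ \xrightarrow{\ \Phi_q^{-1}\ }\ (j,V^jT^{-j}z)\ \xrightarrow{\ \rho_q\times V\ }\ (j+1,V^{j+1}T^{-j}z)\ \xrightarrow{\ \Phi_q\ }\ (Tz)^{[j+1]}.
$$

That is,

$$
S_q(z^{[j]})=(Tz)^{[j+1]}\qquad(0\le j\le q-2). \tag{2}
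$$

Let $f,g$ be continuous on $Z$, bounded by $1$, with common modulus of continuity $\omega$. Changing variables,

$$
\langle f\circ S_q,g\rangle=\frac1q\sum_{j=0}^{q-1}\int_Z f\big(S_q(z^{[j]})\big)\,\overline{g(z^{[j]})}\,dz .
$$

By (2), every integrand except the last is within $2\omega(1/q)$ of $f(Tz)\overline{g(z)}$. Therefore

$$
|\langle f\circ S_q,g\rangle-\langle f\circ T,g\rangle|\le 2\omega(1/q)+2/q\longrightarrow0.\qquad\blacksquare
$$

## 4. Proof of the theorem

### $\mathcal W$ is dense

Take $V=\mathrm{id}_X\times B$ in the lemma. By (C), $\rho_q\times V=(\rho_q\times\mathrm{id}_X)\times B$ is a strongly mixing extension. By (A), so is $S_q$. Thus $\mathcal S$ is dense, and hence so is $\mathcal W$.

### $\mathcal S$ is meagre

Take $V=\mathrm{id}_Z$ in the lemma. Then $S_q^{\,q}=\mathrm{id}$, so the elements of finite order are dense in $\mathcal G$.

Let $h(x,y)=e^{2\pi iy}\in H_0$. The sets

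$$
K_N=\{T\in\mathcal G: c_n(T;h,h)\le\tfrac12\text{ for all }n\ge N\},\qquad N\ge1,
$$

cover $\mathcal S$ and are closed by (B). Since $c_n(T;h,h)=1$ whenever $T^n=\mathrm{id}$, no $K_N$ contains an element of finite order. Each $K_N$ is therefore nowhere dense.

### $\mathcal W$ is a $G_\delta$

For $g\in H$ define $\tilde g(x,y,y')=g(x,y)\overline{g(x,y')}$. By Fubini's theorem, $\tilde g\in L^2(X\times Y\times Y)$ and $\langle\tilde f,\tilde g\rangle=\|E(f\bar g)\|_2^2$ for $f,g\in H$.

Given $T\in\mathcal G$ and $f\in H_0$, put $F_n=\widetilde{f\circ T^n}$. Using (1) for the second identity, we have

$$
\langle F_n,\tilde g\rangle=c_n(T;f,g)^2,\qquad \langle F_i,F_j\rangle=c_{|i-j|}(T;f,f)^2. \tag{3}
$$

Let $a_N=a_N(T,f)=\|F_0+\dots+F_{N-1}\|_2$. By (3) and (B), this is continuous in $T$. Choose a countable $L^2$-dense subset $D$ of $H_0$. It suffices to prove that

$$
\mathcal W=\bigcap_{f\in D}\ \bigcap_{k\ge1}\ \bigcup_{N\ge1}\ \{T\in\mathcal G: a_N(T,f)<N/k\}. \tag{4}
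$$

If $T\in\mathcal W$, then (3) and the boundedness of the sequence $c_n(T;f,f)$ give

$$
\Big(\frac{a_N}N\Big)^2\le\frac2N\sum_{n=0}^{N-1}c_n(T;f,f)^2\longrightarrow0 .
$$

So $T$ belongs to the right side of (4).

Conversely, let $T$ belong to the right side and let $f\in D$, so that $\inf_N a_N/N=0$. By (3), every sum of $N$ consecutive $F_n$ has norm $a_N$. Cutting a sum of length $M$ into such blocks and a remainder gives $a_M\le(M/N)a_N+Na_1$. Hence $\limsup_M a_M/M\le a_N/N$ for every $N$, and so $a_M/M\to0$.

For any $g\in H$, the Cauchy–Schwarz inequality and (3) now give

$$
\Big(\frac1M\sum_{n=0}^{M-1}c_n(T;f,g)\Big)^2\le\frac1M\sum_{n=0}^{M-1}\langle F_n,\tilde g\rangle\le\frac{a_M}M\,\|\tilde g\|_2\longrightarrow0 .
$$

By (B), $T\in\mathcal W$. This proves (4) and the theorem. $\blacksquare$

In particular, by Baire's theorem, $\mathcal W\setminus\mathcal S$ contains a dense $G_\delta$ subset of $\mathcal G$.

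## 5. Two by-products

Nothing in this section is used above.

### Ergodic bases

The theorem remains true if ergodicity of the base is added to the definition of $\mathcal W$. Take $V=B\times B$ in the lemma. The base of $S_q$ is then isomorphic to $\rho_q\times B$, which is ergodic because $\rho_q$ is ergodic and $B$ is mixing. So the extensions with ergodic base are dense. They also form a $G_\delta$, since $T\mapsto T'$ is continuous and the ergodic transformations form a $G_\delta$ in $\operatorname{Aut}(X)$ [Ke]. Now intersect this set with $\mathcal W$.

### An arbitrary fixed base

Inserting the digit into $y$ instead of $x$ leaves the base unchanged. This reduces the fixed-base problem to Halmos's classical theorem that the weakly mixing transformations are dense in $\operatorname{Aut}(Y)$ [Ha44].

**Proposition.** *Let $X$ be any standard probability space, possibly with atoms, and let $R$ be any automorphism of $X$. Then the weakly mixing extensions form a dense $G_\delta$ in $\mathcal G_R=\{T\in\mathcal G:T'=R\}$.*

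*Proof.* Realize $X$ as $[0,1]$ with a Borel probability measure. The proof of (4) did not use any property of this measure, so only density needs proof.

Let $T\in\mathcal G_R$ and $V=R\times\mathrm{id}_Y$. Redefine $z^{[j]}=(x,\theta(j,y))$, and write $\Theta(j,z)=z^{[j]}$. Define $\Phi_q$ and $S_q$ by the formulas of §3. The proofs of (2) and of $S_q\to T$ are unchanged.

Both $\Theta$ and $T^jV^{-j}$ preserve the coordinate $x$, so $Q=\Phi_q\Theta^{-1}$ is an extension of the identity. Moreover,

$$
S_q=Q(R\times C)Q^{-1},\qquad\text{where } C=\theta\,(\rho_q\times\mathrm{id}_Y)\,\theta^{-1}\in\operatorname{Aut}(Y).
$$

By Halmos's theorem there are weakly mixing $C_k\to C$. By (A) and (C), the maps $Q(R\times C_k)Q^{-1}$ are weakly mixing extensions of $R$, and they converge to $S_q$. Thus every $S_q$, and hence $T$, lies in the closure of $\mathcal W\cap\mathcal G_R$. $\blacksquare$

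This recovers the theorem of Glasner and Weiss for a single transformation and, with Schnurr's definition, removes the aperiodicity assumption. Taking the union over $R$ and using (4) shows that part (a) of the theorem also holds when $X$ has atoms. For standard probability spaces, this answers Question 1 and the weak mixing part of Question 2 in [S1, §10].

## References

[BK] P. J. Burton and A. S. Kechris, *Weak containment of measure-preserving group actions*, Ergodic Theory Dynam. Systems 40 (2020), 2681–2733.

[Fu] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977), 204–256.

[GW] E. Glasner and B. Weiss, *Relative weak mixing is generic*, Sci. China Math. 62 (2019), 69–72. We refer to the version of July 2018, arXiv:1707.06425.

[Ha44] P. R. Halmos, *In general a measure preserving transformation is mixing*, Ann. of Math. 45 (1944), 786–792.

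[Ha56] P. R. Halmos, *Lectures on Ergodic Theory*, Chelsea, 1956.

[Ke] A. S. Kechris, *Global Aspects of Ergodic Group Actions*, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

[Ro] V. A. Rokhlin, *A "general" measure-preserving transformation is not mixing*, Dokl. Akad. Nauk SSSR 60 (1948), 349–351.

[S1] M. Schnurr, *Generic properties of extensions*, Ergodic Theory Dynam. Systems 39 (2019), 3144–3168; arXiv:1704.03709.

[S2] M. Schnurr, *A note on strongly mixing extensions*, arXiv:1712.06192 (2017).
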